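# Splitting Law and Dispersion-Free Reflection of Bouncing Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

We derive the state of a Bose-Einstein condensate bouncing under gravity from the three-dimensional Gross-Pitaevskii equation, for any repulsive coupling and for hard and soft mirrors. The error is at most proportional to the ratio of the velocity spread to the impact velocity. Each bounce imprints a phase quartic in the vertical momentum, and the mirror shapes this phase through a single number. For thermal clouds the same number sets a sharp splitting threshold, which is cubic rather than quadratic in the velocity spread. We find the thinnest static mirror for which this number vanishes over a given range of drop heights, and show that a slightly thicker one returns the condensate undistorted over many bounces.

---

A mirror for coherent matter waves is useful to the extent that its effect on the wave function can be predicted and controlled. Bongs *et al.* [1] dropped Bose-Einstein condensates (BEC's) and thermal clouds on a sheet of light. Both split near the upper turning point, and the condensates also developed fringes. For a thermal cloud of size $\Delta z$ and velocity spread $\Delta v$, the authors estimated that splitting requires $(\Delta v)^2/g\Delta z>1$. For the condensate they simulated a 1D Gross-Pitaevskii (GP) equation whose nonlinearity was switched off by hand.

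Much of the single-particle physics has since been clarified. Rosenblum *et al.* [2] identified the classical splitting as a cusp caustic and located it analytically for a point source. Single-bounce interference has been proposed for gravimetry [3], and the refocusing of a Gaussian single-particle state has recently been described by universal Airy and Pearcey patterns [4]. Interacting condensates have been simulated above a wall in 1D [5] and behind anharmonic lenses in 3D [6]. Scattering theorems exist for the GP equation with a fixed potential along one axis [7], but they do not give the state after a bounce. To our knowledge, neither a controlled derivation of that state nor the splitting threshold of a finite cloud has been available.

In this Letter we obtain both. We prove that the interactions act only during the initial expansion, although the cloud later overlaps itself at the mirror and is compressed at every focus. We show that the estimate of Ref. [1] can hold by an arbitrarily large margin without any splitting. Finally, since even an ideal wall distorts the cloud, we determine how thick a mirror must be to remove the distortion.

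A cloud of atoms of mass $M$ is released at $z=0$, at a height $h$ above a flat mirror. The impact velocity is $v_0=\sqrt{2gh}$. For a condensate, $\Delta v$ denotes the rms vertical velocity after free expansion. We use units $\hbar=M=\Delta v=1$ and restore these quantities where helpful.

Gravity and light together form a potential $V(z)=gh\,W(z/h)$. We take $W$ continuous and piecewise smooth, with $W(\zeta)=\zeta$ for $\zeta\ge-1/2$, and negative from $\zeta=0$ down to a lower turning point. For a hard mirror this point is an infinite wall, reached with nonzero speed. For a soft mirror it is a simple zero at which $W$ is smooth, and below it $W$ rises monotonically to a constant. Tunneling is thus neglected.

Let $T(E)$ be the classical bounce period at energy $E$ per unit mass, and let $T=T(0)$. For $n$ bounces we define

$$\beta=\frac n2\,T'(0)=\frac{n\eta}{gv_0}.\tag{1}$$

The number $\eta$ depends only on the shape $W$. An ideal wall at $z=-h$ has $T(E)=2\sqrt{v_0^2+2E}/g$, so that $\eta=1$.

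We study the limit $\varepsilon=\Delta v/v_0\to0$, with the initial cloud, $W$, and $gv_0$ fixed in our units. Then

$$g\propto\varepsilon,\qquad T\propto\varepsilon^{-2},\qquad h\propto\varepsilon^{-3}.$$

In the laboratory this means tight traps and high drops. It is the scaling in which the effect of one bounce stays finite.

Our first result concerns classical noninteracting atoms with independent, centered Gaussian initial positions $z_0$ and velocities $v$. At time $nT+\tau$ their positions tend to

$$z=z_0+\tau v-\beta v^3.\tag{2}$$

There is a universal constant $\kappa_c$ such that the resulting profile has more than one maximum for some $\tau$ if and only if

$$\kappa\equiv\frac{n|\eta|(\Delta v)^3}{gv_0\,\Delta z}>\kappa_c,\qquad \frac1{16}\le\kappa_c<0.43.\tag{3}$$

The ratio $(\Delta v)^2/g\Delta z$ diverges as $1/\varepsilon$ on both sides of this threshold.

Our second result concerns a condensate of $N$ atoms with scattering length $a_s\ge0$, obeying

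$$i\partial_t\Psi=H\Psi+\gamma|\Psi|^2\Psi,\qquad H=\tfrac12\mathbf p_\perp^2+H_z,\qquad H_z=\tfrac12p^2+V(z).\tag{4}$$

Here $p$ and $\mathbf p_\perp$ are the vertical and horizontal momenta, and $\gamma=4\pi Na_s$ is fixed but need not be small. Let $u_0$ be any normalized, smooth, rapidly decreasing (Schwartz) function, such as the ground state in a harmonic trap. To accommodate a wall we set $\Psi(0)=\chi u_0$. The cutoff $\chi$ is a smooth function of $z/h$, equal to 1 for $|z|\le h/4$ and supported in $|z|<h/2$.

Without gravity and mirror, $u_0$ evolves into a state $u(t)$ that approaches $e^{-it\mathbf p^2/2}u_+$. The function $u_+$ is the virtual source of the expanded condensate. For bounded $n\ge1$ and $\tau$ we prove

$$\Psi(nT+\tau)=e^{in\alpha}\,e^{-i(nT+\tau)\mathbf p_\perp^2/2}\,e^{i(\beta p^4/4-\tau p^2/2)}\,u_++O(\varepsilon),\tag{5}$$

where $\alpha$ is a global phase and the error is measured in the $L^2$ norm $\|\cdot\|$. All interaction effects are contained in $u_+$, and all distortion by the mirror in $\beta$.

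Our third result concerns the removal of $\beta$. Suppose that the classical period of a static mirror is the same for all drop heights $a<h<b$. Then an atom dropped from $b$ must penetrate the mirror at least to the depth

$$d_{\min}=\frac2\pi\left[\sqrt{a(b-a)}+(b-2a)\arccos\sqrt{a/b}\,\right].\tag{6}$$

A purely repulsive potential attains this bound. Continuous repulsive potentials approach it arbitrarily closely, and for each of them

$$\Psi(nT)=e^{in\alpha}\,e^{-inT\mathbf p_\perp^2/2}\,u_++O(\varepsilon+n\varepsilon^4),\tag{7}$$

uniformly in $n\ge1$. The vertical state is therefore restored for $n\ll\varepsilon^{-4}$ bounces, whereas a wall distorts it by a finite amount in one.

We derive these results in turn, starting with the thermal cloud. An atom has the energy $E=v^2/2+gz_0$, and after $n$ bounces it lags by $\delta_n=n[T(E)-T]$. As long as it is above the light, its position is exactly

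$$z=z_0+v(\tau-\delta_n)-\tfrac12g(\tau-\delta_n)^2.$$

Since $\delta_n\to\beta v^2$ and $g\to0$, Eq. (2) follows. For $1\ll|\tau|\ll T$ the same formula gives $(z+g\tau^2/2)/\tau\to v$, so at such delays the cloud simply expands as a Gaussian.

If $\beta=0$ the profile is Gaussian. Otherwise $Z=z/\beta$ is the sum of

$$Y(v)=sv-v^3,\qquad s=\tau/\beta,$$

and an independent Gaussian variable of width $\sigma=1/\kappa$. The velocity has the standard normal density $\varphi(v)$. The density $\rho(Z)$ is even, and it has a single peak exactly when it is nonincreasing for $Z>0$. This property survives limits and further Gaussian smoothing [8]. Hence the widths for which it holds at every $s$ form an interval $[1/\kappa_c,\infty)$, and it remains to bound $\kappa_c$.

For $s>0$, the function $Y$ rises to a maximum $Y_c=2v_c^3$ at $v_c=\sqrt{s/3}$. With $D=v_c^2-v^2$ we have $Y'=3D$. The branch $0<v<v_c$ thus contributes to the density $f(y)$ of $Y$ the term

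$$f_1=\frac{\varphi(v)}{3D}=\varphi(v_c)F(D),\qquad F(D)=\frac{e^{D/2}}{3D}.\tag{8}$$

The function $F$ is convex, with its minimum at $D=2$.

To exhibit splitting we take $s=6$, so that $v_c^2=2$ and $Y_c=4\sqrt2$. For $0<y<Y_c$ we have $f(y)=f_1(y)+f_2(y)+f_2(-y)$, where $f_2=\varphi/|Y'|$ on the branch $v>v_c$. By Eq. (8), $f_1$ increases with $y$. The derivative $df_2/dy=v\varphi(v)(|Y'|^{-2}+6|Y'|^{-3})$ decreases with $v$, so $f_2$ is convex. Thus $f$ increases on $(0,Y_c)$.

The sign of $\rho''(0)$ is that of $\int_0^\infty fq\,dy$, where $q=(y^2/\sigma^2-1)e^{-y^2/2\sigma^2}$. Choose $\sigma=Y(0.4)=2.336$. Then $[f-f(\sigma)]q\ge0$ on $(0,Y_c)$, and $q\ge q(Y_c)$ on $(4,Y_c)$. We drop the positive contribution of $y>Y_c$ and use $\int_0^{Y_c}q\,dy=-Y_ce^{-Y_c^2/2\sigma^2}$ to obtain

$$e^{Y_c^2/2\sigma^2}\!\int_0^\infty\! fq\,dy\ge\Big(\frac{Y_c^2}{\sigma^2}-1\Big)\big[P-(Y_c-4)f(\sigma)\big]-Y_cf(\sigma).$$

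Here $P=\int_{\sqrt3-1}^2\varphi\,dv>0.209$ is a lower bound for $\int_4^{Y_c}f\,dy$. The roots of $Y=\sigma$ are $0.4$ and $-0.2\pm\sqrt{5.88}$, which give $f(\sigma)<0.072$. The right side therefore exceeds $4.86\times0.089-0.408>0$. The center is a local minimum, and $\kappa_c<0.43$.

To exclude splitting we take $\sigma=16$ and any $s$. For $v^2>\max(s,0)$, $|Y|$ grows from zero as a convex function of $|v|$. These atoms therefore contribute an even, single-peaked density. The remaining atoms contribute to $-\rho'(Z)$, at any $Z>0$, a positive multiple of

$$I=\int_0^{\sqrt s}\varphi(v)K'(Y(v))\,dv,\qquad K(y)\propto e^{-y^2/2\sigma^2}\sinh\frac{Zy}{\sigma^2}.$$

We show that $I>0$.

Since $(\ln K)'\ge1/y-y/\sigma^2$, the maximum of $K$ lies at some $y_*\ge\sigma$. Normalize $K(y_*)=1$ and put $L=-\ln K$. For $y\ge y_*$ one has $0<L''\le\sigma^{-2}+y^{-2}\le2/\sigma^2$, and hence $L'^2\le4L/\sigma^2$. In this range, therefore,

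$$K\ge e^{-(y-y_*)^2/\sigma^2},\qquad |K'|\le\frac{\sqrt{2/e}}{\sigma}<0.054.\tag{9}$$

If $y_*\ge Y_c$, the integrand of $I$ is nonnegative and we are done. Otherwise $v_c>2$. Let $v_1=\sqrt{v_c^2-2}$, let $v_*$ be the smaller of $v_1$ and the first positive root of $Y=y_*$, and write $D_*=D(v_*)$. By Eq. (8), the rising branch below $y_*$ contributes at least $\varphi(v_*)/3D_*$ to $I$. Negative contributions require $v>v_*$, so

$$I\ge\varphi(v_*)\Big[\frac1{3D_*}-0.054\,R(v_*)\Big],\qquad R(v)=\frac{\int_v^\infty\varphi}{\varphi(v)}.$$

The ratio $R$ is decreasing, with $R(0)<1.26$, $R(0.6)<0.83$, and $R(v)<1/v$.

Only the case $D_*R(v_*)\ge6.17$ remains. Here $D_*>2$, so that $v_*(3D_*+2v_*^2)=y_*\ge16$. These conditions force $D_*>7.4$: the first does so for $v_*\ge0.6$, and the second for $v_*<0.6$.

Consider the stretch on which $D$ falls from $D_*$ by $\Delta=(16/3D_*)^2<0.52$. On it $Y-y_*\le3D_*\sqrt\Delta=16$, so $K\ge1/e$. We integrate by parts over $0<v<v_1$, where $f_1$ decreases, and keep only this stretch. Using Eq. (9) for $v>v_1$, we find

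$$\frac{I}{\varphi(v_c)}\ge\frac\Delta e\,F'(D_*-0.52)-\frac{0.054\,e}{v_1}.$$

The first term exceeds $0.10$ at $D_*=7.4$. It increases with $D_*$, since its logarithmic derivative exceeds $\frac12-\frac2{7.4}-\frac1{6.88}>0$. The second term is below $0.07$, because $v_1^2>5.4$. Thus $I>0$, which completes the proof of Eq. (3).

We now turn to the condensate. Below, $C$ denotes constants independent of $\varepsilon$ and $t$. We use the theorem of Lin and Strauss [9] that, for Schwartz data, the repulsive cubic equation in 3D free space satisfies $\|u(t)\|_\infty\le C(1+t)^{-3/2}$.

The operators $\mathbf p$ and

$$\mathbf J=\mathbf r-t\mathbf p=-t\,e^{ir^2/2t}\,\mathbf p\,e^{-ir^2/2t}$$

commute with the free linear equation. Up to signs, both obey the product rule on expressions $f_1\bar f_2f_3$. The Gagliardo-Nirenberg inequalities then give $\|A^k(|u|^2u)\|\le C_k\|u\|_\infty^2\|A^ku\|$ for $A=\mathbf p$ or $\mathbf J$, where $A^k$ collects all products of $k$ components. Since $\|u\|_\infty^2$ is integrable, Gronwall's inequality bounds all these norms for all times. Thus $e^{it\mathbf p^2/2}u(t)$ stays bounded in every Schwartz seminorm. By Duhamel's formula it has a limit $u_+$, again a Schwartz function, and

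$$\|u(t)-e^{-it\mathbf p^2/2}u_+\|\le Ct^{-2}.\tag{10}$$

The mirror reverses the vertical expansion, but it cannot affect the horizontal one. As in Ref. [7], we exploit the fact that $\mathbf p_\perp$ and $\mathbf J_\perp$ commute with the linear equation for any $V(z)$. We must, however, follow the dependence on $\varepsilon$. For functions on a horizontal plane define

$$|f|_t^2=\sum_{k=0}^2\big(\|\mathbf p_\perp^kf\|^2+\|\mathbf J_\perp^kf\|^2\big).$$

In 2D one has $\|f\|_\infty^2\le C\|f\|\,\|\nabla^2f\|$ and $\|\nabla f\|_4^2\le C\|f\|_\infty\|\nabla^2f\|$. Applied to $f$ and to $e^{-ir_\perp^2/2t}f$, they yield $\|f\|_\infty\le C|f|_t/(1+t)$ and

$$|f_1\bar f_2f_3|_t\le C(1+t)^{-2}\,|f_1|_t|f_2|_t|f_3|_t.\tag{11}$$

For functions in 3D, vanishing at the wall if there is one, we set

$$\|G\|_t^2=\int dz\,\Big\{[1+W(z/h)-\inf W]\,|G|_t^2+\varepsilon^2|\partial_zG|_t^2\Big\}.$$

Because $2\varepsilon^2H_z=\varepsilon^2p^2+W$, the linear evolution conserves this norm exactly. The Cauchy-Schwarz inequality in $z$ gives $\sup_z|G|_t^2\le\varepsilon^{-1}\|G\|_t^2$. With Eq. (11) we obtain

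$$\|G_1\bar G_2G_3\|_t\le\frac{C}{\varepsilon(1+t)^2}\,\|G_1\|_t\|G_2\|_t\|G_3\|_t.\tag{12}$$

By contraction, the solution of Eq. (4) exists as long as this norm stays finite. The factor $1/\varepsilon$ allows for the strongest vertical compression that the energy permits. It is harmless for $t\gg1/\varepsilon$, and the first bounce occurs only at $t\sim\varepsilon^{-2}$.

Up to the time $t_0=v_0/4g$ we compare $\Psi$ with the freely falling solution [10], cut off by $\chi$:

$$\Phi=\chi\,e^{-i(gtz+g^2t^3/6)}\,u(\mathbf r_\perp,z+gt^2/2,t).$$

This function solves Eq. (4) except in the region $h/4\le|z|\le h/2$. The center of the cloud has fallen by at most $h/16$, and the bounds on $u$ show that its tails in that region are $O((t_0/h)^k)=O(\varepsilon^k)$ for every $k$. The same holds for all their derivatives and $\mathbf J$ derivatives. The time integral of the residual is therefore $O(\varepsilon^2)$ in our norm.

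Since $\varepsilon gt\le1/4$, both $\|\Phi\|_t$ and $\sup_z(|\Phi|_t+\varepsilon|\partial_z\Phi|_t)$ are bounded. Hence Eq. (12) holds without the factor $1/\varepsilon$ when two of the three functions equal $\Phi$. The deviation $\delta(t)=\|\Psi-\Phi\|_t$ obeys

$$\delta(t)\le C\varepsilon^2+C\int_0^t\frac{\delta+\varepsilon^{-1}(\delta^2+\delta^3)}{(1+t')^2}\,dt'.$$

While $\delta\le\varepsilon$, the numerator is at most $3\delta$, and Gronwall's inequality gives $\delta\le C\varepsilon^2$. For small $\varepsilon$ this bound persists up to $t_0$ by continuity. The same argument applies with $\gamma=0$ and $u_+$ in place of $u_0$. Together with Eq. (10), it gives $\|\Psi(t_0)-e^{-iHt_0}\chi u_+\|\le C\varepsilon^2$.

For $t\ge t_0$, Duhamel's formula and Eq. (12) give

$$\|\Psi(t)-e^{-iH(t-t_0)}\Psi(t_0)\|_t\le\frac{C}{\varepsilon t_0}\sup_{t_0\le t'\le t}\|\Psi(t')\|_{t'}^3.$$

The prefactor is $O(\varepsilon)$. By continuity, the norm of $\Psi$ can never reach twice its value at $t_0$. We conclude that

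$$\|\Psi(t)-e^{-iHt}\chi u_+\|\le C\varepsilon\qquad\text{for all }t\ge t_0.\tag{13}$$

This establishes the linear evolution assumed in Ref. [1], for any number of bounces. It also identifies the correct vertical initial state as $\mathrm{Tr}_\perp|u_+\rangle\langle u_+|$, which need not be pure.

To evaluate the linear evolution we expand the spectrum, as in the theory of revivals [11]. The effective Planck constant of $H_z$ is $1/v_0h\propto\varepsilon^4$. The Bohr-Sommerfeld rule with its remainder [12] states that, for a small fixed $c>0$, the spectrum in $|E|\le cgh$ consists of eigenvalues satisfying

$$S(E)\equiv\oint p\,dz=2\pi(k+\nu)+O(\varepsilon^4).\tag{14}$$

Here $k$ is an integer, and $\nu=1/2$ for a soft mirror and $3/4$ for a hard one. At a corner of the continuous function $W$, the WKB solutions match with a relative error $O(\varepsilon^4)$, so corners do not change the rule.

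Now $S'(E)=T(E)$, and $T''(E)=O(\varepsilon^2)$ in the window. With $\alpha=S(0)-2\pi\nu$, Taylor's formula turns Eq. (14) into

$$\big|e^{-iET}-e^{i\alpha}e^{iT'(0)E^2/2}\big|\le C(\varepsilon^4+\varepsilon^2|E|^3).\tag{15}$$

Outside the window the right side exceeds 2 for small $\varepsilon$, so the inequality holds on the whole spectrum. As $\|H_z^3\chi u_+\|$ is bounded, we may replace $e^{-inTH_z}\chi u_+$ by $e^{in\alpha}e^{i\beta H_z^2}\chi u_+$ with an error $O(n\varepsilon^2)$.

On the support of $\chi$ we have $H_z=p^2/2+gz$. Hence $[H_z^j\chi-\chi(p^2/2)^j]G=O(\varepsilon)$ for $j=1,2$, uniformly on bounded sets of Schwartz functions $G$. Multiplication by $e^{i(\beta p^4/4-\tau p^2/2)}$ keeps such sets bounded when $\beta$ and $\tau$ are bounded. Duhamel's formula in $\beta$ and $\tau$ therefore allows us to replace $H_z$ by $p^2/2$ at the cost $O(\varepsilon)$. This proves Eq. (5).

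Equation (5) determines when a condensate splits and shows fringes. The bounce changes the limiting state by at most $|\beta|\,\|p^4u_+\|/4$, so a small $\beta$ creates no appreciable structure. For large $\beta>0$, fix $v>0$ and put

$$\tau=3\beta v^2,\qquad z=\pm(2\beta v^3+\ell\xi),\qquad \ell=(3\beta v)^{1/3}.$$

For the upper sign, the phase of the momentum integral has the derivative $\beta(p-v)^2(p+2v)+\ell\xi$. The double stationary point gives an Airy function, and the simple one an amplitude $O(\beta^{-1/2})$. As $\beta\to\infty$, the limiting density integrated over the horizontal plane is

$$\frac{2\pi}{\ell^2}\big[w(\pm v)\,\mathrm{Ai}^2(\xi)+o(1)\big],\tag{16}$$

where $w$ is the vertical momentum distribution of $u_+$. At $z=0$ all stationary points are simple, and the density is only $O(1/\beta)$. Whenever $w(\pm v)>0$, there are thus two peaks with fringes of asymptotically full contrast. These are the diffraction patterns known for single particles [4], now derived for an interacting 3D cloud. They occur for an ideal wall as well, since softness only changes $\eta$.

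It remains to design the mirror. We use Abel inversion, which is familiar from isochronous oscillators and ion reflectrons [13]. Let $g\,y(x)$ be the total potential at depth $x$, measured from the gravitational potential at the mirror surface. Any piecewise continuous $y$ is allowed, including attractive and nonmonotonic ones. An atom dropped from $h$ reaches a depth $d(h)$ and has the period $\sqrt{2/g}\,[2\sqrt h+\theta(h)]$, where

$$\theta(h)=\int_0^{d(h)}\frac{dx}{\sqrt{h-y(x)}}.$$

Let $m(x)=\max\{0,\sup_{x'\le x}y(x')\}$. Exchanging the order of integration gives

$$\mathcal A(h)\equiv\frac1\pi\int_0^h\frac{\theta(h')\,dh'}{\sqrt{h-h'}}=\frac2\pi\int_0^{d(h)}\arcsin\sqrt{\frac{h-m(x)}{h-y(x)}}\;dx.\tag{17}$$

Thus $\mathcal A$ is nondecreasing and $\mathcal A\le d$. Equality holds when $y$ is nonnegative and nondecreasing.

A constant period means $\theta=B-2\sqrt h$ on $(a,b)$ for some constant $B$. With $\vartheta(h)=\arccos\sqrt{a/h}$, the first integral in Eq. (17) becomes

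$$\mathcal A(h)=\mathcal A_<(h)+\frac2\pi\Big[(B-\sqrt a)\sqrt{h-a}-h\vartheta(h)\Big],\qquad a<h\le b.$$

The term $\mathcal A_<$ comes from $h'<a$ and is nonnegative and nonincreasing. Since $\mathcal A'\ge0$,

$$d(b)\ge\mathcal A(b)-2(b-a)\mathcal A'(b).$$

In this combination the unknown $B$ cancels, and $\mathcal A_<$ makes a nonnegative contribution. What remains is exactly Eq. (6).

The bound is attained by the monotonic mirror with $d_0(h)=0$ for $h\le a$ and

$$d_0(h)=\frac2\pi\Big[\big(\sqrt a+2\vartheta(b)\sqrt{b-a}\,\big)\sqrt{h-a}-h\vartheta(h)\Big]\tag{18}$$

for $a\le h\le b$. Indeed,

$$d_0'(h)=\frac2\pi\Big[\vartheta(b)\sqrt{\frac{b-a}{h-a}}-\vartheta(h)\Big]\ge0,$$

so the inverse function $y(x)$ exists. For it $\mathcal A=d_0$, and the period is constant by the uniqueness of Abel inversion. The required light potential $Mg[y(x)+x]$ is repulsive.

This mirror begins with a step, which would partially reflect the matter wave. We therefore use $d(h)=\lambda h+(1+\lambda)d_0(h)$ with any fixed $\lambda>0$, and continue $y$ as a constant beyond $d(b)$. The width $h+d(h)$ of the well, and hence the period, is simply multiplied by $1+\lambda$. The potential is now continuous and piecewise smooth, so Eqs. (13) and (14) apply at fixed $a/h<1<b/h$.

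For this mirror $S(E)$ is exactly linear near $E=0$. In the spectral window we thus have $e^{-inET}=e^{in\alpha}+O(n\varepsilon^4)$. The part of $\chi u_+$ outside the window has a norm of at most $\|H_z\chi u_+\|/cgh=O(\varepsilon^2)$, independently of $n$. This proves Eq. (7).

The required depths are modest. For drop heights between 240 and 300 μm, Eq. (6) gives 23 μm. The classic sheared oscillator, which is the case $a=0$, would need 300 μm. For a thermal cloud from a trap of vertical frequency $\omega$, Eq. (3) predicts splitting above the temperature $\kappa_cMgv_0/(n|\eta|\omega k_B)$. This temperature grows as $\sqrt h$ and falls as $1/n$, while the earlier estimate depends on neither. For $^{87}$Rb with $\omega=2\pi\times340$ Hz, $h=230$ μm, and $n=\eta=1$, it lies between 0.2 and 1.4 μK.

The results have definite limits. We have bracketed $\kappa_c$ but not determined its value. The bound (6) is exact for the classical period, but Eqs. (2), (5), and (7) are asymptotic. We have not evaluated their error constants, which depend on the coupling, the trap anisotropy, and the mirror. Roughness and collisions beyond the GP equation are not included.

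In particular, we claim no quantitative fit to the condensate images of Ref. [1]. For a pencil-shaped cloud of chemical potential $\mu$, the Thomas-Fermi approximation [14] gives a maximal quartic phase $\beta\mu^2/M\hbar\propto n\eta N^{4/5}h^{-1/2}$. In that experiment this is only about $0.3\eta$ rad at $h=155$ μm. The long axis had also barely expanded, so residual interactions may have mattered there.

In conclusion, we have reduced the bouncing of an interacting 3D condensate to its free expansion followed by one quartic phase per bounce, with a controlled error. The coefficient of this phase governs the splitting and interference of BEC's and fixes a sharp splitting threshold for thermal clouds. It can be canceled over a whole range of drop heights, and Eq. (6) gives the least mirror depth at which this is possible.

The profile (18) varies over micrometers and might be approximated with scanned or holographically shaped light sheets. Such a mirror would let a gravitational cavity reimage a condensate at every bounce, which could be useful for interferometry over long times in a small volume.

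---

[1] K. Bongs, S. Burger, G. Birkl, K. Sengstock, W. Ertmer, K. Rzążewski, A. Sanpera, and M. Lewenstein, Phys. Rev. Lett. **83**, 3577 (1999).

[2] S. Rosenblum *et al.*, Phys. Rev. Lett. **112**, 120403 (2014).

[3] J. Guyomard, P. Cladé, and S. Reynaud, arXiv:2505.04771.

[4] A. Riera-Campeny, P. Maurer, and O. Romero-Isart, arXiv:2612.24212.

[5] J. Akram *et al.*, arXiv:1509.05987.

[6] N. Schwersenz, N. Augst, and A. Roura, arXiv:2612.35726.

[7] P. Antonelli, R. Carles, and J. Drumond Silva, arXiv:1310.1352; R. Carles and C. Gallo, arXiv:1502.00994.

[8] The convolution of two even unimodal densities is unimodal: A. Wintner, *Asymptotic Distributions and Infinite Convolutions* (Edwards, Ann Arbor, 1938). For the notion of a critical smoothing width, see B. W. Silverman, J. R. Stat. Soc. B **43**, 97 (1981).

[9] J.-E. Lin and W. A. Strauss, J. Funct. Anal. **30**, 245 (1978).

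[10] J. E. Avron and I. W. Herbst, Commun. Math. Phys. **52**, 239 (1977).

[11] J. Gea-Banacloche, Am. J. Phys. **67**, 776 (1999).

[12] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chaps. 6, 11, and 13; D. R. Yafaev, arXiv:1009.1378.

[13] L. D. Landau and E. M. Lifshitz, *Mechanics* (Pergamon, Oxford, 1976), §12; T. Kinugawa and O. Furuhashi, J. Phys. Soc. Jpn. **85**, 013301 (2016).

[14] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).
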